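# A short proof of the stability threshold for 3D MHD Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Zhang proved that three-dimensional Couette flow in a strong, rationally aligned magnetic field is stable under Sobolev perturbations of size $\epsilon_0\nu$. We prove their theorem, with all of its estimates, from an elementary ODE lemma, one bilinear estimate and the contraction principle. The proof needs only $H^m$ data with $m>5/2$, in place of $m>13/2$. One further ODE lemma gives stability at the same size for every field $\alpha(\sigma,0,1)$ with $\sigma\in\mathbb R$ and $\alpha\ne0$.

## 1. Introduction

Consider the incompressible MHD equations on $\mathbb T\times\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with viscosity and resistivity both equal to $\nu\in(0,1]$. We perturb the steady state with velocity $(y,0,0)$ and magnetic field $\alpha(\sigma,0,1)$, $\alpha\neq0$. In the coordinates $(X,Y,Z)=(x-yt,y,z)$, the perturbation $W=(U,B)$ solves

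$$
\begin{aligned}
\partial_tU&=\nu\Delta_LU+\alpha\partial_\sigma B-U_2e_1+2\nabla_L\Delta_L^{-1}\partial_XU_2+\mathbb P_L(B\cdot\nabla_LB-U\cdot\nabla_LU),\\
\partial_tB&=\nu\Delta_LB+\alpha\partial_\sigma U+B_2e_1+B\cdot\nabla_LU-U\cdot\nabla_LB,\\
\nabla_L\cdot U&=\nabla_L\cdot B=0,\qquad W(0)=W_{\rm in}.
\end{aligned}\tag{1}
$$

Here $\nabla_L=(\partial_X,\partial_Y-t\partial_X,\partial_Z)$, $\Delta_L=\nabla_L\cdot\nabla_L$, $\partial_\sigma=\sigma\partial_X+\partial_Z$, and $\mathbb P_L$ is the Leray projection associated with $\nabla_L$. Subscripts $1,2,3$ denote components, and $W_2=(U_2,B_2)$. We write $P_0G$ for the mean of $G$ in $X$, and $G_{\ne}=G-P_0G$. Initial data are always divergence free.

### Known results

- Liss [8] proved stability for Sobolev data of size $\epsilon_0\nu$ when the field is strong and $\sigma$ satisfies a Diophantine condition. For arbitrary $\sigma\in\mathbb R$ he obtained the size $\epsilon_0\nu^{4/3}$.
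- Rao, Zhang and Zi [9] extended these results to unequal viscosity and resistivity.
- Wang, Xu and Zhang [10, Theorem 1.1] obtained the size $\epsilon_0\nu$ in $H^{N+2}$, $N>9/2$, for $\sigma=q/p$ and $|\alpha|>8p$. They left the case of irrational, non-Diophantine $\sigma$ open [10, Remark 1.4].
- Knobel [6] reached the size $\nu^{5/6}$ for the single direction $\sigma=0$, for any $\alpha\ne0$ and data with zero mean in $x$. That result neither contains the results below nor follows from them.

To my knowledge, [10] contains the only previous proof for general rational $\sigma$. It uses three time-dependent Fourier multipliers, integration by parts in time, paraproducts, and a bootstrap with fourteen lines of hypotheses at three levels of regularity.

### Results

Fix any $\delta_0\in(0,1]$. Write $\nabla_{X,Z}=(\partial_X,\partial_Z)$ and

$$
[G]_j=\|e^{\delta_0\nu^{1/3}t}G_{\ne}\|_{L^\infty H^j}+\nu^{1/6}\|G_{\ne}\|_{L^2H^j}.
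$$

Time norms are taken over $[0,\infty)$. The letter $C$ denotes absolute constants, and any other dependence is indicated.

**Theorem 1.** *Let $\sigma=q/p$ with integers $q$ and $p\ge1$. Let $|\alpha|\ge p$ and $N>1/2$. There is $\epsilon_0=\epsilon_0(N,\sigma)>0$ such that, if $\|W_{\rm in}\|_{H^{N+2}}=\epsilon\le\epsilon_0\nu$, then (1) has a unique solution $W\in C([0,\infty);H^{N+2})$. It satisfies*

$$
[\nabla_{X,Z}\partial_XU_1]_{N-2}+[\nabla_{X,Z}\nabla_LU_2]_{N-2}+[\nabla_{X,Z}^2U_3]_{N-2}+\|U_{2,\ne}\|_{L^2H^{N-2}}\le C\epsilon,\tag{2a}
$$

$$
\|e^{\delta_0\nu^{1/3}t}\partial_XB_{1,\ne}\|_{L^\infty H^N}+\nu^{1/6}\|\nabla_{X,Z}\partial_XB_{1,\ne}\|_{L^2H^N}\le C\nu^{-1/3}\epsilon,\tag{2b}
$$

$$
[\nabla_{X,Z}(B_2,B_3)]_N+\|(1,\partial_Z)^2P_0W\|_{L^\infty H^N}\le C\epsilon.\tag{2c}
$$

For $|\alpha|>8p$ and $N>9/2$ this is the theorem of Wang, Xu and Zhang. Their six estimates are grouped here into three lines.

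**Theorem 2.** *Let $\sigma\in\mathbb R$, $\alpha\ne0$ and $m>5/2$. There is $\epsilon_0=\epsilon_0(m,\sigma,\alpha)>0$ such that, if $\|W_{\rm in}\|_{H^m}=\epsilon\le\epsilon_0\nu$, then (1) has a unique solution $W\in C([0,\infty);H^m)$. For all $t\ge0$,*

$$
\|P_0W(t)\|_{H^m}+e^{\nu^{1/3}t}\Big(\nu^{1/3}\|W_{\ne}(t)\|_{H^m}+\|W_{2,\ne}(t)\|_{H^{m-1}}\Big)\le C_{\sigma,\alpha}\,\epsilon .
$$

The main contribution is the proof of Theorem 1, which is complete in Sections 2–5 and uses no result from the papers above. The weaker hypotheses are a by-product. Theorem 2 is proved in Section 6. It improves the exponent $4/3$ to $1$ for arbitrary $\sigma$, and so answers the question in [10, Remark 1.4].

### The method and its sources

We take all time norms at a fixed frequency and sum over frequencies last. The linear theory then reduces to an ODE. The whole solution is controlled by a single function $M(\xi)$, the total input that the frequency $\xi$ receives from the data and the nonlinearity. Every nonlinear interaction is estimated by Hölder's inequality in time.

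This order of norms goes back to Chemin and Lerner [2]. The pairing of $L^\infty_t$ with $L^1_t$ on the Fourier side is as in Lei and Lin [7]. Mode-by-mode space-time estimates were used for Couette flow in [3], and the formulation in terms of profiles follows [1, 8]. The distinction between $\sigma k+l=0$ and $\sigma k+l\ne0$ is that of [10]. The unknown $v$ in Lemma 1 is the three-dimensional form of Knobel's adapted velocity [4, 5].

## 2. One Fourier mode without dissipation

For a nonzero frequency $\xi=(k,\eta,l)\in\mathbb Z\times\mathbb R\times\mathbb Z$, put

$$
\xi_t=(k,\eta-kt,l),\qquad r(t)=|\xi_t|,\qquad \kappa=\sqrt{k^2+l^2},\qquad \omega=\alpha(\sigma k+l).
$$

Thus $|k|\le\kappa\le r$, and $\kappa\ge1$ unless $\kappa=0$. Integrals in $\xi$ include the sums over $k$ and $l$. We write $\langle a\rangle=(1+|a|^2)^{1/2}$ and $\|G\|_{H^m}=\|\langle\xi\rangle^m\widehat G\|_{L^2_\xi}$. Dots denote time derivatives.

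The projection of $e_2$ onto $\xi_t^\perp$ has length $\kappa/r$. Hence

$$
|a_2|\le\frac{\kappa}{r(t)}|a|\qquad\text{if }a\in\mathbb C^3\text{ and }\xi_t\cdot a=0.\tag{3}
$$

For $k\ne0$, direct integration gives

$$
\int_{\mathbb R}\frac{\kappa|k|}{r(t)^2}\,dt=\pi.\tag{4}
$$

Still for $k\ne0$, the function $\rho_s(t)=\kappa r(s)/r(t)^2$ satisfies

$$
\int_s^t\rho_s(\tau)\,d\tau\le(1+\pi)\min\{t-s,\ |\xi|\},\qquad 0\le s\le t.\tag{5}
$$

To get the bound by $t-s$, use $r(s)\le r(\tau)+|k|(t-s)$, then $\kappa\le r$ and (4). The bound by $|\xi|$ follows from (4) if $r(s)\le r(0)=|\xi|$. Otherwise the convex quadratic $r^2$ is increasing at $s$. Then $r(\tau)^2\ge r(s)^2+k^2(\tau-s)^2$ for $\tau\ge s$, and the integral is at most $\pi\kappa/(2|k|)\le\pi|\xi|/2$.

Without dissipation and nonlinearity, the Fourier transform of (1) is the following ODE for $w=(u,b)\in\mathbb C^3\times\mathbb C^3$:

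$$
\dot u=i\omega b+u_2\,n,\qquad \dot b=i\omega u+b_2\,e_1,\qquad n=\frac{2k\,\xi_t}{r^2}-e_1.\tag{6}
$$

Note that $|n|=1$ and $\xi_t\cdot n=k$. The derivative of $(\xi_t\cdot u,\ \xi_t\cdot b)$ is therefore $i\omega(\xi_t\cdot b,\ \xi_t\cdot u)$, so the constraints $\xi_t\cdot u=\xi_t\cdot b=0$ are preserved. The second components $w_2=(u_2,b_2)$ solve

$$
\frac{d}{dt}(r^2u_2)=i\omega r^2b_2,\qquad \dot b_2=i\omega u_2.\tag{7}
$$

A *unit solution* starting at time $s\ge0$ is a solution of (6) on $[s,\infty)$ that satisfies the constraints and has $|w(s)|=1$.

**Lemma 1.** *Let $w$ be a unit solution starting at $s$, and let $t\ge s$.*

*(a) If $\omega\ne0$, then $|w(t)|\le(1+|\omega|^{-1})^2e^{\pi/|\omega|}$.*

*(b) If $\omega=0$ and $k\ne0$, then*
$$
b(t)=b(s)+(t-s)b_2(s)e_1,\qquad |u_2(t)|\le\rho_s(t),\qquad |u(t)|\le1+\int_s^t\rho_s .
$$

*(c) If $\omega=k=0$, then $w$ is constant.*

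*Proof.* (a) Put $v=u+(i\omega)^{-1}b_2e_1$. Then

$$
\dot b=i\omega v,\qquad \dot v=i\omega b+\frac{2k\,\xi_t}{r^2}v_2,\qquad \xi_t\cdot v=\frac{k\,b_2}{i\omega}.
$$

Consequently

$$
\frac{d}{dt}\big(|v|^2+|b|^2\big)=\frac{4k}{r^2}\operatorname{Re}\big(v_2\,\xi_t\cdot\bar v\big)\le\frac{2k^2}{|\omega|r^2}\big(|v|^2+|b|^2\big).
$$

We have $\int k^2r^{-2}dt\le\pi$ by (4), and trivially if $k=0$. So $|(v,b)|$ grows by a factor of at most $e^{\pi/|\omega|}$. The map $(u,b)\mapsto(v,b)$ and its inverse have norm at most $1+|\omega|^{-1}$.

(b) By (7), $b_2$ and $r^2u_2$ are constant. This gives the formula for $b$ and, with (3) at time $s$, the bound for $u_2$. Finally, $|\dot u|=|u_2|$.

(c) Here $l=0$ as well, so $w_2=0$ by (3). Hence $\dot w=0$. ∎

The nonlinear argument uses only the following property of (6).

**Property (K), with constant $A\ge1$.** For every $\xi\neq0$, every unit solution starting at $s\ge0$, and every $t\ge s$:

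- if $k=0$, then $|w(t)|\le A$;
- if $k\ne0$, then

$$
|w(t)|\le A\Big(1+\frac{|k|}{\kappa}(t-s)\Big),\qquad \int_s^t|w_2|\,d\tau\le A(t-s),\qquad |w_2(t)|\le A|\xi|.\tag{8}
$$

*Under the hypotheses of Theorem 1, (K) holds with $A=C\langle\sigma\rangle$.* Indeed, $|\omega|=|\alpha|\,|qk+pl|/p$ is either $0$ or at least $1$. In cases (a) and (c) of Lemma 1 we therefore have $|w|\le C$, which implies all the required bounds. In case (b) we have $\kappa=\langle\sigma\rangle|k|$, and (8) follows from Lemma 1(b) and (5).

## 3. Time norms of one Fourier mode

In Sections 3 and 4 we assume only (K). Let $S(t,s)$ be the solution operator of (6), and put

$$
D(t,s)=\nu\int_s^tr(\tau)^2\,d\tau,\qquad \lambda=\nu^{1/3}\mathbf 1_{k\ne0}.
$$

Replace the nonlinear terms in (1) by a given forcing $F$, a pair of $\nabla_L$-divergence-free fields. The dissipation acts as a scalar on each mode, so the solution of this linear problem is

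$$
\widehat W(t,\xi)=e^{-D(t,0)}S(t,0)\widehat W_{\rm in}(\xi)+\int_0^te^{-D(t,s)}S(t,s)\widehat F(s,\xi)\,ds.\tag{9}
$$

We define its *input* by

$$
M(\xi)=|\widehat W_{\rm in}(\xi)|+\int_0^\infty e^{\lambda s}|\widehat F(s,\xi)|\,ds .
$$

We need two facts about $D=D(t,s)$. First, since $\partial_tD=\nu r^2$,

$$
\|re^{-D/2}\|_{L^2_t(s,\infty)}\le\nu^{-1/2}.\tag{10}
$$

Second, let $k\ne0$, $h=t-s$ and $T=(\nu k^2)^{-1/3}\le\nu^{-1/3}$. Then $D\ge\nu k^2h^3/12=(h/T)^3/12$ and $\lambda\le1/T$. Hence

$$
(1+h/T)\,e^{\lambda h-D/2}\le Ce^{-h/T}.\tag{11}
$$

Below, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are Lebesgue norms in time alone.

**Lemma 2.** *Fix $\xi$ and let $f(t)=e^{\lambda t}\widehat W(t,\xi)$, with $W$ given by (9). Each of the following quantities is at most $CA\,M(\xi)$:*

$$
\begin{array}{ll}
\|f\|_\infty,\quad \nu^{1/2}\|rf\|_2&\text{if }k=0;\\[3pt]
\nu^{1/2}\|\kappa f\|_2,\quad \nu\|rf\|_1&\text{if }\kappa\ne0;\\[3pt]
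\nu^{1/3}\|f\|_\infty,\quad \nu^{1/3}\|f_2\|_1,\quad |\xi|^{-1}\|f_2\|_\infty\qquad&\text{if }k\ne0.
\end{array}
$$

*Proof.* By (9) and Minkowski's inequality, it suffices to bound these quantities by $CA$ when
$$
f(t)=\mathbf 1_{t\ge s}\,e^{\lambda h-D(t,s)}w(t),\qquad h=t-s,
$$
where $w$ is a unit solution starting at $s$.

Let $k=0$. Then $r$ is constant and $|f|\le Ae^{-\nu r^2h}$. This gives the first line. It also gives the second, because $1\le\kappa\le r$ there.

Let $k\ne0$. By (8) and (11),

$$
|f|\le CA\Big(1+\frac{|k|T}{\kappa}\Big)e^{-h/T}e^{-D/2},\qquad 1+\frac{|k|T}{\kappa}\le2\nu^{-1/3}.
$$

This bounds $\|f\|_\infty$. The Cauchy–Schwarz inequality and (10) give

$$
\|rf\|_1\le CA\,\nu^{-1/3}\,T^{1/2}\,\nu^{-1/2}\le CA\nu^{-1}.
$$

Since $\kappa\le r$ and $k^2T^3=\nu^{-1}$, we also have

$$
\|\kappa f\|_2\le CA\big(\|re^{-D/2}\|_2+|k|T^{3/2}\big)\le CA\nu^{-1/2}.
$$

Finally, $|f_2|\le Ce^{-h/T}|w_2|$ by (11). The third bound in (8) gives $\|f_2\|_\infty\le CA|\xi|$. The second bound and Fubini's theorem give

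$$
\|f_2\|_1\le\frac CT\int_0^\infty e^{-h/T}\Big(\int_s^{s+h}|w_2|\,d\tau\Big)dh\le CAT\le CA\nu^{-1/3}.\qquad∎
$$

## 4. The bilinear estimate and the fixed point

For $W=(U,B)$ and $\widetilde W=(\widetilde U,\widetilde B)$, define

$$
\mathcal N(W,\widetilde W)=\Big(\mathbb P_L(B\cdot\nabla_L\widetilde B-U\cdot\nabla_L\widetilde U),\ \ \mathbb P_L(B\cdot\nabla_L\widetilde U-U\cdot\nabla_L\widetilde B)\Big).
$$

If $U$ and $B$ are divergence free, then so is $B\cdot\nabla_LU-U\cdot\nabla_LB$. Thus $\mathcal N(W,W)$ is exactly the nonlinearity in (1).

Fix $m>5/2$. Let $\mathcal X$ be the Banach space of real divergence-free forcings with finite norm

$$
\|F\|_{\mathcal X}=\Big\|\langle\xi\rangle^m\int_0^\infty e^{\lambda t}|\widehat F(t,\xi)|\,dt\Big\|_{L^2_\xi}.
$$

**Lemma 3.** *If $W$ and $\widetilde W$ have the form (9), with inputs $M$ and $\widetilde M$, then*

$$
\|\mathcal N(W,\widetilde W)\|_{\mathcal X}\le C_mA^2\nu^{-1}\,\|\langle\xi\rangle^mM\|_{L^2_\xi}\,\|\langle\xi\rangle^m\widetilde M\|_{L^2_\xi}.
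$$

*Proof.* Write $\xi=\xi'+\xi''$, and use primes for the quantities attached to $\xi'$ and $\xi''$. Put

$$
f(t)=e^{\lambda't}\widehat W(t,\xi'),\qquad g(t)=e^{\lambda''t}\widehat{\widetilde W}(t,\xi''),\qquad \theta(t)=e^{(\lambda-\lambda'-\lambda'')t}.
$$

If $k\ne0$, then $k'\neq0$ or $k''\neq0$. Hence $\theta\le1$ in all cases. The symbol of $\mathbb P_L$ has norm at most one. Separating the derivatives $\partial_X,\partial_Z$ from $\partial_Y-t\partial_X$, we obtain

$$
\int_0^\infty e^{\lambda t}|\widehat{\mathcal N}(t,\xi)|\,dt\le C\int(I+J)\,d\xi',
$$

where

$$
I=\int_0^\infty|f|\,\kappa''|g|\,dt,\qquad J=\int_0^\infty\theta\,|f_2|\,r''|g|\,dt .
$$

We claim that

$$
I+J\le CA^2\nu^{-1}\min\{\langle\xi'\rangle,\langle\xi''\rangle\}\,M(\xi')\widetilde M(\xi'').\tag{12}
$$

The term $I$ vanishes unless $\kappa''\ne0$. By (3), the term $J$ vanishes unless $\kappa'\ne0$. In the remaining cases we apply Hölder's inequality and Lemma 2, as in the table. The last column omits the factor $CA^2M(\xi')\widetilde M(\xi'')$.

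| Term | Case | Hölder bound | Size by Lemma 2 |
|---|---|---|---|
| $I$ | $\kappa'\ne0$ | $\Vert\kappa'f\Vert_2\,\Vert\kappa''g\Vert_2$ | $\nu^{-1/2}\cdot\nu^{-1/2}$ |
| $I$ | $\kappa'=0$ | $\Vert f\Vert_\infty\,\Vert r''g\Vert_1$ | $1\cdot\nu^{-1}$ |
| $J$ | $k''=0$ | $\Vert\kappa'f\Vert_2\,\Vert r''g\Vert_2$ | $\nu^{-1/2}\cdot\nu^{-1/2}$ |
| $J$ | $k'=0,\ k''\ne0$ | $\Vert f\Vert_\infty\,\Vert r''g\Vert_1$ | $1\cdot\nu^{-1}$ |
| $J$ | $k'\neq0,\ k''\ne0$ | $\Vert f_2\Vert_\infty\,\Vert r''g\Vert_1$ | $\langle\xi'\rangle\cdot\nu^{-1}$ |

To prove (12), it remains to bound $J$ in the last case with $\langle\xi''\rangle$ in place of $\langle\xi'\rangle$. In that case $\theta\le e^{-\nu^{1/3}t}$. Also $r''\le(1+t)|\xi''|$, so $\theta r''\le\nu^{-1/3}|\xi''|$. By Lemma 2,

$$
J\le\nu^{-1/3}|\xi''|\,\|f_2\|_1\|g\|_\infty\le CA^2\nu^{-1}|\xi''|\,M(\xi')\widetilde M(\xi'').
$$

This proves (12). Next,

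$$
\langle\xi\rangle^m\min\{\langle\xi'\rangle,\langle\xi''\rangle\}\le2^m\big(\langle\xi'\rangle^m\langle\xi''\rangle+\langle\xi'\rangle\langle\xi''\rangle^m\big).
$$

Since $m-1>3/2$, the Cauchy–Schwarz inequality gives $\|\langle\xi\rangle M\|_{L^1_\xi}\le C_m\|\langle\xi\rangle^mM\|_{L^2_\xi}$, and likewise for $\widetilde M$. Young's inequality $L^2*L^1\subset L^2$ completes the proof. ∎

**Proposition 4.** *Assume (K), let $m>5/2$, and let $C_m$ be the constant in Lemma 3. If $\|W_{\rm in}\|_{H^m}=\epsilon\le\nu/(8C_mA^2)$, then (1) has a unique solution $W\in C([0,\infty);H^m)$. It has the form (9), with*

$$
\|\langle\xi\rangle^mM\|_{L^2_\xi}\le2\epsilon.\tag{13}
$$

*Proof.* Let $W[F]$ be given by (9), and set $\Phi(F)=\mathcal N(W[F],W[F])$. On the ball $\|F\|_{\mathcal X}\le\epsilon$, the input of $W[F]$ satisfies (13). The difference $W[F]-W[G]$ has the form (9) with zero data and forcing $F-G$. For $F$ and $G$ in the ball, Lemma 3 therefore gives

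$$
\|\Phi(F)\|_{\mathcal X}\le\frac{4C_mA^2\epsilon^2}{\nu}\le\frac\epsilon2,
$$

$$
\|\Phi(F)-\Phi(G)\|_{\mathcal X}\le\frac{4C_mA^2\epsilon}{\nu}\|F-G\|_{\mathcal X}\le\frac12\|F-G\|_{\mathcal X}.
$$

So $\Phi$ has a fixed point $F$ in the ball, and $W=W[F]$ solves (1).

For almost every $\xi$, the function $\widehat W(\cdot,\xi)$ is continuous, and it is bounded by $CA\nu^{-1/3}M(\xi)$ by Lemma 2. Dominated convergence gives $W\in C([0,\infty);H^m)$.

If $\widetilde W$ is another solution in this class, the usual $L^2$ energy estimate gives

$$
\frac d{dt}\|W-\widetilde W\|_{L^2}^2\le C\big(1+\|\nabla_LW\|_{L^\infty}\big)\|W-\widetilde W\|_{L^2}^2 .
$$

Since $m>5/2$, the coefficient is locally bounded in time. Uniqueness follows from Gronwall's inequality. ∎

## 5. Proof of Theorem 1

By Section 2, (K) holds with $A=C\langle\sigma\rangle$. Apply Proposition 4 with $m=N+2$. This gives the global solution and (13), with $\epsilon_0=c_N\langle\sigma\rangle^{-2}$ for some $c_N>0$. It remains to read off the estimates.

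Recall that $\omega=0$ or $|\omega|\ge1$. By Lemma 1 and (5), every unit solution satisfies $|w(t)|\le C$ if $k=0$, and

$$
|\xi|^{-1}|u(t)|+\nu^{1/3}|b_1(t)|+|b_2(t)|+|b_3(t)|\le C\big(1+\nu^{1/3}(t-s)\big)\qquad\text{if }k\ne0.
$$

Insert these bounds in (9), and use (11) with $\nu^{1/3}\le1/T$. We get $|\widehat W(t,\xi)|\le CM(\xi)$ if $k=0$, and

$$
|\xi|^{-1}|\widehat U|+\nu^{1/3}|\widehat B_1|+|\widehat B_2|+|\widehat B_3|\le Ce^{-\nu^{1/3}t}M(\xi)\qquad\text{if }k\ne0.\tag{14}
$$

By (13), it follows that $\|P_0W(t)\|_{H^{N+2}}\le C\epsilon$ and

$$
\|U_{\ne}(t)\|_{H^{N+1}}+\nu^{1/3}\|B_{1,\ne}(t)\|_{H^{N+2}}+\|(B_2,B_3)_{\ne}(t)\|_{H^{N+2}}\le C\epsilon\,e^{-\nu^{1/3}t}.\tag{15}
$$

Since $\delta_0\le1$ and $\|e^{-\nu^{1/3}t}\|_2\le\nu^{-1/6}$, these two bounds imply (2b), (2c), and the estimates for $U_1$ and $U_3$ in (2a).

For $U_2$, inequality (3) gives $r|\widehat U_2|\le\kappa|\widehat U|$. Thus
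$$
\|\nabla_{X,Z}\nabla_LU_{2,\ne}\|_{H^{N-2}}\le\|U_{\ne}\|_{H^N},
$$
and (15) bounds $[\nabla_{X,Z}\nabla_LU_2]_{N-2}$. Finally, for $k\ne0$, (3), (14) and (4) give

$$
\int_0^\infty|\widehat U_2(t,\xi)|^2dt\le C|\xi|^2M(\xi)^2\int_0^\infty\frac{\kappa^2}{r^2}\,dt\le C|\xi|^3M(\xi)^2 .
$$

Hence $\|U_{2,\ne}\|_{L^2H^{N+1/2}}\le C\epsilon$. This bounds the last term of (2a), and Theorem 1 is proved. ∎

## 6. Arbitrary directions: proof of Theorem 2

Sections 3 and 4 used only (K). To verify (K) for every $\sigma$, we need a bound that is uniform as $\omega\to0$. Its proof uses two classical ODE devices, the Liouville substitution and an energy identity of Sonin–Pólya type.

**Lemma 5.** *Let $k\ne0$ and $\omega\in\mathbb R$. Every unit solution starting at $s$ satisfies*

$$
|w_2(t)|\le3e^\pi+\rho_s(t),\qquad t\ge s.
$$

*Proof.* The case $\omega=0$ follows from Lemma 1(b), so let $\omega\ne0$. Put $\phi=rb_2$. By (7),

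$$
\dot\phi=\dot r\,b_2+i\omega ru_2,\qquad \ddot\phi+\omega^2\phi=\ddot r\,b_2=\frac{k^2\kappa^2}{r^3}\,b_2 .
$$

With $h=t-s$, variation of constants gives

$$
\phi(t)=\phi(s)\cos\omega h+\dot\phi(s)\frac{\sin\omega h}{\omega}+\int_s^t\frac{\sin\omega(t-\tau)}{\omega}\,\frac{k^2\kappa^2}{r(\tau)^3}\,b_2(\tau)\,d\tau .
$$

By (3), both $r|u_2|$ and $r|b_2|$ are at most $\kappa$ at time $s$. Also $|\dot r|\le|k|$. Therefore

$$
r(t)|b_2(t)|\le2\kappa+\frac{\kappa|k|(t-s)}{r(s)}+\int_s^t(t-\tau)\frac{k^2\kappa^2}{r(\tau)^3}|b_2(\tau)|\,d\tau .
$$

For $s\le\tau\le t$ we have $\kappa|k|(t-\tau)=|\xi_t\times\xi_\tau|\le r(t)r(\tau)$. Dividing by $r(t)$, we obtain

$$
|b_2(t)|\le3+\int_s^t\frac{\kappa|k|}{r(\tau)^2}|b_2(\tau)|\,d\tau .
$$

Gronwall's inequality and (4) give $|b_2|\le3e^\pi$.

Next, (7) implies the identity

$$
\frac d{dt}\big(r^4|w_2|^2\big)=|b_2|^2\,\frac d{dt}r^4 .
$$

On $\mathbb R$, the function $r$ first decreases and then increases. So the integral over $[s,t]$ of the positive part of $\frac d{d\tau}r^4$ is at most $r(t)^4$. Using (3) at time $s$, we conclude that

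$$
r(t)^4|w_2(t)|^2\le\kappa^2r(s)^2+(3e^\pi)^2\,r(t)^4 .
$$

Divide by $r(t)^4$ and take square roots. ∎

*Proof of Theorem 2.* We verify (K). If $|\omega|\ge|\alpha|$ or $\kappa=0$, Lemma 1 gives $|w|\le C_\alpha$, which suffices.

Otherwise $|\sigma k+l|<1$ and $(k,l)\ne(0,0)$. This forces $k\ne0$ and $\kappa\le(2+|\sigma|)|k|$. Lemma 5 and (5) give

$$
\int_s^t|w_2|\,d\tau\le C(t-s).
$$

By (6) and $|n|=1$, we have $\frac d{dt}|w|\le|w_2|$. Hence

$$
|w(t)|\le1+C(t-s)\le C(2+|\sigma|)\Big(1+\frac{|k|}{\kappa}(t-s)\Big).
$$

Since $r$ is convex, $r(s)\le\max\{|\xi|,r(t)\}$. Thus $\rho_s(t)\le r(s)/r(t)\le|\xi|$, and Lemma 5 gives $|w_2(t)|\le C|\xi|$.

So (K) holds with $A=C_\alpha\langle\sigma\rangle$. Proposition 4 provides the solution. The stated estimate follows from (13) and the three $L^\infty_t$ bounds of Lemma 2. ∎
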